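# Integrability, hydrodynamic reductions and well-posedness of the full Whitham modulation system for the Kadomtsev-Petviashvili equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The KP-Whitham system, which consists of six quasilinear equations for the five parameters of a modulated cnoidal wave, is shown to be integrable in all three independent variables. An explicit identity proves that it is equivalent to a dispersionless Lax pair of Krichever type. Its nondegenerate hydrodynamic reductions are then classified. They are automatically diagonalizable and semi-Hamiltonian, and those with $N$ components depend on $N$ arbitrary functions of one variable. As special cases, exact Riemann invariants are obtained for the reductions independent of $x$, $y$ or $t$, including the Whitham system for the Boussinesq equation. Finally, the initial value problem for the full system is proved to be locally well-posed in Sobolev spaces for KPII, whereas for KPI the system is not hyperbolic in any direction.

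## 1. Introduction and background

Whitham's modulation equations for the Korteweg-de Vries (KdV) equation are hyperbolic, possess Riemann invariants [19], and can be solved by the generalized hodograph method [18]. Much of the one-dimensional theory of dispersive shock waves rests on these facts. This work establishes their counterparts for the Kadomtsev-Petviashvili (KP) equation

$$u_t+6uu_x+\varepsilon^2u_{xxx}+\sigma v_y=0,\qquad v_x=u_y, \tag{1.1}$$

where $\sigma=-1$ for KPI and $\sigma=1$ for KPII.

The cnoidal waves of (1.1) are labeled by $\mathbf r=(r_1,r_2,r_3,q,p)$, with $r_1<r_2<r_3$:

$$u=r_1-r_2+r_3+2(r_2-r_1)\,\mathrm{cn}^2\big(2K(kx+ly-\omega t)/\varepsilon;m\big),\qquad v=qu+p.$$

Here $K$ and $E$ denote the complete elliptic integrals with parameter $m=(r_2-r_1)/(r_3-r_1)$, and

$$k=\frac{\sqrt{r_3-r_1}}{2K},\qquad l=qk,\qquad \omega=(V+\sigma q^2)k,\qquad V=2(r_1+r_2+r_3).$$

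We write $\mathbf k=(k,l,-\omega)$ and

$$f(\lambda)=\prod_{j=1}^3(\lambda-r_j),\qquad \lambda_o=r_3-(r_3-r_1)\frac EK\in(r_1,r_2).$$

The means of $u$ and $v$ are $\bar u=V/2-2\lambda_o$ and $\bar v=q\bar u+p$. We also set

$$\kappa_j=\partial_{r_j}\log k,\qquad V_j=V+2/\kappa_j,\qquad \nu_j=2r_j-V_j/6,$$

$$D=\partial_y-q\partial_x,\qquad T=\partial_t+\sigma q^2\partial_x+2\sigma qD.$$

Slow modulations of the wave obey the KP-Whitham system (KPWS) of Ablowitz, Biondini and Wang [1]:

$$\begin{aligned}
\mathcal E_j&:=Tr_j+V_j\,\partial_xr_j+\sigma\nu_jDq+\sigma Dp=0,\qquad j=1,2,3,\\
\mathcal E_4&:=Tq+\textstyle\sum_jV_j\kappa_jDr_j=0,\\
\mathcal E_5&:=\textstyle\sum_j\kappa_jDr_j-q_x=0,\\
\mathcal E_6&:=p_x+\bar uq_x-D\bar u=0 .
\end{aligned}\tag{1.2}$$

This is the "full KPWS" of Biondini, Bivolcic, Hoefer and Moro [4]. Their last three equations are $\mathcal E_4-V_2\mathcal E_5$, $\mathcal E_6+2(r_2-\lambda_o)\mathcal E_5$ and a nonzero multiple of $\mathcal E_5$. The compact form of $\nu_j$ appears in [11]. The system contains the conservation of waves $\nabla\times\mathbf k=0$, where $\nabla=(\partial_x,\partial_y,\partial_t)$; see Appendix A.1.

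The harmonic and soliton limits of (1.2) were shown to be integrable in [6]. The reductions independent of $x$, $y$ or $t$, called the YT, XT and XY systems, were treated in [4]. The YT system was diagonalized there up to a quadrature. For the other two, the Haantjes tensor was found to vanish by computer algebra, and the XT invariants were approximated for small $l$. That paper asked whether other integrable reductions exist and whether all of them can be identified. The integrability of the full system is still listed as open in [5]. Its Cauchy problem was formulated in [1, 11], but we know of no existence theorem beyond the genus-zero case, the dispersionless KP equation [17].

We draw on the algebro-geometric approach to modulation theory. Krichever [12, 13] wrote Whitham equations for KP in any genus in terms of abelian integrals. That Riemann invariants arise as critical values of such integrals goes back to [9, 12]. Odesskii and Sokolov [16] gave an elliptic version of the Gibbons-Tsarev system [10] (see also [2]), and Odesskii [15] constructed hydrodynamic reductions of the universal Whitham hierarchy.

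In section 2 we prove that the six equations (1.2) are exactly equivalent to Krichever's equation, and we find their characteristics. In section 3 we show that the full KPWS is integrable in the sense of Ferapontov and Khusnutdinova [7]. We also prove a converse to the known constructions: every nondegenerate reduction comes from the elliptic Gibbons-Tsarev system, even if Riemann invariants are not assumed. In section 4 we diagonalize the two-dimensional reductions explicitly. In section 5 we prove well-posedness of the full system for KPII. Section 6 contains final remarks.

## 2. The Lax pair and the characteristics of the full KPWS

### 2.1. Spectral curve and Lax pair

Let $\alpha^2=\sigma/3$ and $\tau=\mathrm iK(1-m)/K(m)$. Let $\wp(z)$ be the Weierstrass function with periods $1$ and $\tau$, and let $\rho(z)=\partial_z\log\theta_1(\pi z|\tau)$. Then $\rho$ is odd, $\rho'+\wp$ is constant, and

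$$\rho(z+1)=\rho(z),\qquad \rho(z+\tau)=\rho(z)-2\pi\mathrm i .$$

We call a meromorphic function *quasi-elliptic* if it has period $1$ and changes by a constant under $z\mapsto z+\tau$. By Liouville's theorem applied to its derivative, such a function is constant if it has no poles.

Define

$$\lambda=\frac V6+k^2\wp(z),\qquad \eta=\frac{k^3}{\alpha}\wp'(z),\qquad \varphi=\alpha k\rho(z),\qquad \psi=\frac{2\sigma}3\eta-V\varphi .$$

On the segment $\tau/2+[0,1]$, $\lambda$ ranges over $[r_1,r_2]$ with mean $\lambda_o$, while $\rho'$ has mean zero. Hence $k^2\rho'=\lambda_o-\lambda$, and

$$\eta^2=12\sigma f(\lambda),\qquad \xi:=\eta\varphi_\lambda=\lambda_o-\lambda,\qquad \zeta:=\eta\psi_\lambda=4f'(\lambda)-V\xi . \tag{2.1}$$

By (A.1), the quadratic polynomial $\zeta+V_j\xi$ vanishes at $\lambda=r_j$. Factoring it gives

$$\zeta+V_j\xi=6(\lambda-r_j)(2\lambda+\nu_j-V/2). \tag{2.2}$$

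Put $h_j=\sigma\eta/[6(\lambda-r_j)]$. With $\partial_{r_j}$ taken at fixed $\lambda$, we have

$$\begin{gathered}\partial_{r_j}\varphi=\kappa_j(\varphi+h_j),\qquad \partial_{r_j}\psi=-V_j\kappa_j(\varphi+h_j),\\ \varphi_\lambda=-\sum_j\kappa_jh_j,\qquad \lambda\varphi_\lambda=-\sum_jr_j\kappa_jh_j,\qquad \psi_\lambda=\sum_jV_j\kappa_jh_j .\end{gathered} \tag{2.3}$$

To prove the first formula, note that the periods of $\varphi/k$ are constant. Thus $\partial_{r_j}\varphi-\kappa_j\varphi$ is an odd elliptic function, with at most simple poles at $\lambda=r_j$ and $\lambda=\infty$ and no others. It is therefore a multiple of $h_j$. The multiple is $\kappa_j$, because $\partial_{r_j}\varphi\to0$ and $h_j\sim-\varphi$ as $\lambda\to\infty$. The other formulas follow from the definition of $\psi$ and from (A.2).

Now let $\mathbf F=(P,Q,\Omega)$, where

$$P=\varphi+\frac{\sigma q}6,\qquad Q=\lambda+q\varphi+\frac{\sigma q^2}{12},\qquad \Omega=\psi-\sigma q^2\varphi-2\sigma q\lambda-\frac{q^3}{18}-\sigma p . \tag{2.4}$$

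This vector has period $1$ in $z$, and $\mathbf F(z+\tau)=\mathbf F(z)-2\pi\mathrm i\alpha\mathbf k$. Eliminating $z$ from

$$\Psi_x=P,\qquad \Psi_y=Q,\qquad \Psi_t=\Omega \tag{2.5}$$

gives two Hamilton-Jacobi equations for $\Psi$, that is, a dispersionless Lax pair. Their compatibility condition is Krichever's equation $W=0$, where $W=-\mathbf F_\lambda\cdot(\nabla\times\mathbf F)$. Using $z$ or $P$ as the parameter in place of $\lambda$ only multiplies $W$ by a nonzero factor.

We compute $W$ in the unimodular frame $(\partial_x,D,T)$. The components of $\mathrm d\mathbf F$ in this frame are

$$\begin{gathered}\mathrm dP=\mathrm d\varphi+\tfrac\sigma6\mathrm dq,\qquad \mathrm dQ-q\,\mathrm dP=\mathrm d\lambda+\varphi\,\mathrm dq,\\ \mathrm d\Omega-\sigma q^2\mathrm dP+2\sigma q\,\mathrm dQ=\mathrm d\psi-2\sigma\lambda\,\mathrm dq-\sigma\,\mathrm dp .\end{gathered}$$

The parts of $W$ that are odd and even in $z$ are therefore

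$$\begin{aligned}W_{\rm odd}&=\psi_x-T\varphi+\sigma(2\lambda\varphi_\lambda+\tfrac16\psi_\lambda)Dq+\sigma\varphi_\lambda Dp,\\
W_{\rm even}&=(\varphi\varphi_\lambda-\tfrac\sigma6)Tq-(\varphi\psi_\lambda+2\sigma\lambda)q_x-\sigma p_x+\psi_\lambda D\varphi-\varphi_\lambda D\psi .\end{aligned}$$

In the odd part we substitute (2.3) and use $\sum\kappa_j=\sum\nu_j\kappa_j=0$. In the even part, (2.2) and (2.3) show that the coefficient of $Dr_j$ is

$$\kappa_j\varphi(V_j\varphi_\lambda+\psi_\lambda)+\sigma\kappa_j(2\lambda+\nu_j-V/2).$$

Since $\partial_{r_j}\bar u=2(r_j-\lambda_o)\kappa_j$, we obtain the identity

$$W=-\sum_{j=1}^3\kappa_j(\varphi+h_j)\,\mathcal E_j+\big(\varphi\varphi_\lambda-\tfrac\sigma6\big)\mathcal E_4+\big(\varphi\psi_\lambda+2\sigma\lambda-\sigma\bar u\big)\mathcal E_5-\sigma\mathcal E_6 . \tag{2.6}$$

The six coefficients are linearly independent functions of $z$. Indeed, each of the three odd ones has a pole at its own branch point $\lambda=r_j$. The increments of the three even ones under $z\mapsto z+\tau$ are proportional to $\varphi_\lambda$, $\psi_\lambda$ and $0$. We have thus proved the following.

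*The full KPWS (1.2) holds if and only if the Lax pair (2.5) is compatible.*

### 2.2. Characteristic curve and eigenvectors

We call a tangent vector $\delta=(\delta r_j,\delta q,\delta p)$ an *eigenvector* for the covector $\mathbf n=(n_1,n_2,n_3)$ if the substitution $\nabla\mathbf r=\mathbf n\otimes\delta$ annihilates (1.2). Consider the covector

$$(k/\alpha)\mathbf F_z=(\xi,\ \eta+q\xi,\ \zeta-\sigma q^2\xi-2\sigma q\eta), \tag{2.7}$$

whose components in the frame $(\partial_x,D,T)$ are $(\xi,\eta,\zeta)$. Evaluated at $z=w\neq0$, it has the eigenvector

$$\mathbf e(w):\qquad \delta r_j=-\frac{2f(\lambda)}{\lambda-r_j},\qquad \delta q=\eta,\qquad \delta p=(2\lambda-V/2)\,\eta . \tag{2.8}$$

For $\mathcal E_1,\mathcal E_2,\mathcal E_3$ this is (2.2). For the other three equations it follows from $\sum\kappa_j\delta r_j=\xi$, $\sum V_j\kappa_j\delta r_j=-\zeta$ and $\delta\bar u=-2\xi^2$, which are consequences of (A.1) and (A.2). In terms of the physical parameters,

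$$\delta\mathbf k=\frac{k^2}\alpha\mathbf F_z(w),\qquad \delta(\bar u,\bar v)=-2\xi\,(\xi,\eta+q\xi),\qquad \delta m=2m(1-m)(r_3-r_1). \tag{2.9}$$

Let $\mathcal C$ be the projective plane curve traced by $\mathbf F_z$. The components of $\mathbf F_z$ have poles of orders $2,3,4$ at $z=0$, and $\xi$ and $\eta$ have no common zero. Hence the point $\mathrm dt=(0,0,1)$ has the single preimage $z=0$, where the parametrization is an immersion. The parametrization is therefore birational, and $\mathcal C$ is a quartic of genus one. In particular it has at most two singular points.

We now find all eigenvectors away from these points and $\mathrm dt$. Let $\delta$ be an eigenvector for $\mathbf n$, with $(n_1,n_2)\ne0$, and let it act on $\mathbf F$ at fixed $z$. By (2.6), $\det(\mathbf F_z,\mathbf n,\delta\mathbf F)\equiv0$, so

$$\delta\mathbf F+\gamma(z)\,\mathbf F_z=h(z)\,\mathbf n$$

with unique meromorphic functions $\gamma$ and $h$. Conservation of waves gives $\delta\mathbf k=a\mathbf n$ for some scalar $a$. It follows that $\gamma$ and $h$ are quasi-elliptic, with increments $\delta\tau$ and $-2\pi\mathrm i\alpha a$. The relation $\gamma\,\mathbf n\times\mathbf F_z=-\mathbf n\times\delta\mathbf F$ shows that $\gamma(0)=0$, and that $\gamma$ has poles only at zeros of $\mathbf n\times\mathbf F_z$.

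Thus $\gamma=0$ if $\mathbf n\notin\mathcal C$. If $\mathbf n=\mathbf F_z(w)$ is a smooth point of $\mathcal C$, the only zero is a simple one at $w$. In that case $\gamma=c\,g(z,w)$ for some constant $c$, where

$$g(z,w)=\rho(z-w)+\rho(w).$$

Moreover, $\gamma=0$ implies $\delta=0$. In that case $\delta\tau=0$ and $\delta\mathbf F=h\mathbf n$, so the pole order of $\delta\Omega$ at $z=0$ cannot exceed those of both $\delta P$ and $\delta Q$. The orders $3,2,1$ give in turn $\delta k=0$, $\delta q=0$ and $\delta\omega=0$. Then $\delta r_j=0$, so $h=0$ and $\delta p=0$. We conclude:

*The characteristic variety of (1.2) is the quartic $\mathcal C$. At each smooth point $\mathbf F_z(w)$, $w\neq0$, the eigenspace is spanned by (2.8).*

Finally, take $\delta=\mathbf e(w)/k^2$ and $\mathbf n=\mathbf F_z(w)$ with $w$ generic. The function $Q-3\sigma P^2=\lambda-k^2\rho^2$ is regular at $z=0$. Applying $\delta+\gamma\partial_z$ to it shows that $h\,(n_2-6\sigma n_1P)$ is regular there, so $h(0)=0$. Since $h$ and $\gamma$ have the same residue at $w$, we get $h=\gamma$. By (2.9) the increment of $h$ is $-2\pi\mathrm i$, so $c=1$. Hence, for generic $w$ and by continuity for all $w\ne0$,

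$$\big(\delta+g(z,w)\,\partial_z\big)\mathbf F=g(z,w)\,\mathbf F_z(w),\qquad \delta\tau=-2\pi\mathrm i,\qquad\text{where }\delta=\mathbf e(w)/k^2. \tag{2.10}$$

## 3. Hydrodynamic reductions and integrability of the full KPWS

### 3.1. Diagonalization of the reductions

An $N$-component *hydrodynamic reduction* is a smooth map $\mathbf r=\mathbf r(\mathbf a)$, defined locally on $\mathbb R^N$, together with two commuting systems

$$\mathbf a_t=A(\mathbf a)\,\mathbf a_x,\qquad \mathbf a_y=B(\mathbf a)\,\mathbf a_x \tag{3.1}$$

that turn (1.2) into identities. We call it *nondegenerate* if two conditions hold:

- The matrices $A$ and $B$ have a common smooth frame of real eigenvectors $X_i$, with eigenvalues $A_i$ and $B_i$, and $X_i\mathbf r\ne0$.
- The covectors $(1,B_i,A_i)$ are distinct, and none is a singular point of $\mathcal C$.

We do not assume that Riemann invariants exist.

By section 2.2, these covectors are proportional to $\mathbf n_i=\mathbf F_z(z_i)$ for distinct points $z_i(\mathbf a)$, and $X_i\mathbf r=c_i\mathbf e(z_i)/k^2$ with $c_i\ne0$. By uniqueness, $\lambda$ and $\eta$ are real at $z_i$; we call such points *real*. Setting $g_i=c_i\,g(z,z_i)$, we can write (2.10) as

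$$Y_i\mathbf F=g_i\mathbf n_i,\qquad Y_i=X_i+g_i\partial_z . \tag{3.2}$$

Write $[X_i,X_j]=\sum_\ell C_{ij}^\ell X_\ell$. The systems (3.1) say that the coframe dual to the $X_\ell$ pulls back to $s_\ell\mathbf n_\ell$, where the scalars $s_\ell$ are arbitrary at any given point. Take the exterior derivative of this relation and wedge it with $\mathbf n_\ell$. The $X_\ell$ component of $\mathbf a_{yt}-\mathbf a_{ty}$ is then found to be a nonzero multiple of

$$\sum_js_js_\ell\det(\mathbf n_\ell,\mathbf n_j,X_j\mathbf n_\ell)+\sum_{i<j}s_is_jC_{ij}^\ell\det(\mathbf n_\ell,\mathbf n_i,\mathbf n_j).$$

So the two flows commute if and only if, for all $i\ne j$ and all $\ell$,

$$X_j\mathbf n_i\in\mathrm{span}(\mathbf n_i,\mathbf n_j),\qquad C_{ij}^\ell\,\mathbf n_\ell\in\mathrm{span}(\mathbf n_i,\mathbf n_j). \tag{3.3}$$

On the other hand,

$$[Y_i,Y_j]-\sum_\ell C_{ij}^\ell Y_\ell=\Phi\,\partial_z,\qquad \Phi=Y_ig_j-Y_jg_i-\sum_\ell C_{ij}^\ell g_\ell .$$

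Apply this operator to $\mathbf F$. By (3.2) and (3.3), $\Phi\mathbf F_z$ lies in $\mathrm{span}(\mathbf n_i,\mathbf n_j)$ for all $z$. Since $\mathcal C$ is not a line, $\Phi\equiv0$.

The residue of $\Phi$ at $z_\ell$ gives $C_{ij}^\ell=0$ for $\ell\ne i,j$. By the Frobenius theorem, we can then rescale the $X_i$ so that $X_i=\partial_i=\partial/\partial R_i$ in suitable coordinates $R_1,\dots,R_N$. The systems (3.1) take the diagonal form

$$\mathbf n_i\times\nabla R_i=0,\qquad i=1,\dots,N. \tag{3.4}$$

Near $z_j$, up to regular terms,

$$\Phi=\frac{\partial_ic_j-c_jg_i'(z_j)}{z-z_j}-\frac{c_j\,(g_i(z)-\partial_iz_j)}{(z-z_j)^2}.$$

Writing $\rho'_{ij}=\rho'(z_i-z_j)$, we obtain, for $i\ne j$,

$$\partial_i\mathbf r=\frac{c_i}{k^2}\,\mathbf e(z_i),\qquad \partial_iz_j=c_i\,g(z_j,z_i),\qquad \partial_ic_j=2c_ic_j\rho'_{ij}. \tag{3.5}$$

Since $\partial_i\tau=-2\pi\mathrm ic_i$, the last two equations are the elliptic Gibbons-Tsarev system of [16].

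### 3.2. Compatibility and integrability

Conversely, we check that (3.5), including the equation for $\mathbf r$, is compatible. All derivatives below are computed from (3.5). The key identity is

$$Y_jg_i=\rho'_{ij}\,(c_jg_i+c_ig_j),\qquad i\ne j. \tag{3.6}$$

Both sides are quasi-elliptic, because $Y_j$ is invariant under $z\mapsto z+\tau$. Both have only simple poles, at $z_i$ and $z_j$, each with residue $c_ic_j\rho'_{ij}$. Both vanish at $z=0$. Hence they are equal.

Differentiating (3.2) in $z$ and evaluating at $z_i$ gives

$$\partial_j\mathbf n_i=c_j\rho'_{ij}\,(\mathbf n_j-\mathbf n_i). \tag{3.7}$$

For distinct $i,j,\ell$ we now have

$$\begin{gathered}\partial_j\partial_iz_\ell=(Y_jg_i)(z_\ell),\qquad \partial_j\partial_i\log c_\ell=2\big[(Y_jg_i)'-g_i'g_j'\big](z_\ell),\\ Y_jY_i\mathbf F=\rho'_{ij}\,(c_ig_j\mathbf n_i+c_jg_i\mathbf n_j).\end{gathered}$$

All three expressions are symmetric in $i$ and $j$. The last one, together with $Y_jg_i=Y_ig_j$, shows that the tangent vector $\partial_j\partial_i\mathbf r-\partial_i\partial_j\mathbf r$ annihilates $\mathbf F$. It therefore vanishes, by the case $\gamma=0$ of section 2.2. The system also restricts to real $\mathbf r$, $c_i$ and real points $z_i$, since it is invariant under lattice shifts and under the conjugation $z_i\mapsto\sigma\bar z_i$.

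We now use Darboux's theorem [3]. It concerns systems that prescribe the derivatives of each unknown in some of the coordinate directions. If the mixed derivatives agree identically, there is a unique local solution with each unknown given on the coordinate subspace of its remaining directions. Here the data are $\mathbf r$ at the origin and the functions $z_i,c_i$ on the $R_i$ axis. The functions $c_i$ can be normalized by reparametrizing the $R_i$. By (3.7), every solution satisfies (3.3) and so defines a reduction, which is nondegenerate for generic data.

For constant vectors $\mathbf b$ and $\mathbf b'$, the speeds $v_i=\mathbf b'\cdot\mathbf n_i/\mathbf b\cdot\mathbf n_i$ satisfy, by (3.5) and (3.7),

$$\partial_jv_i=\tfrac12(v_j-v_i)\,\partial_j\log\big[c_i(\mathbf b\cdot\mathbf n_i)^2\big].$$

This is Tsarev's semi-Hamiltonian property [18]. We have proved the following.

*For every $N$, the nondegenerate $N$-component reductions of the full KPWS are exactly the nondegenerate systems (3.4) obtained from real solutions of (3.5). They are diagonalizable and semi-Hamiltonian, and they depend on $N$ arbitrary functions of one variable. In particular, for both KPI and KPII, the full KPWS is integrable in the sense of [7].*

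Each reduction yields solutions of (1.2) through the hodograph formula

$$\mathbf n_i\cdot(x,y,t)=\chi_i(R_1,\dots,R_N),\qquad \partial_j\chi_i=c_j\rho'_{ij}(\chi_j-\chi_i)\quad(j\neq i).$$

Indeed, put $\Theta_i=\mathbf n_i\cdot(x,y,t)-\chi_i$. On the set where all $\Theta_i$ vanish, $\partial_j\Theta_i=0$ for $j\neq i$. Hence $\nabla R_i=-\mathbf n_i/\partial_i\Theta_i$ wherever the denominators are nonzero, and this is (3.4).

## 4. The YT, XT and XY systems

### 4.1. Riemann invariants

Consider solutions with $\mathbf d\cdot\nabla\mathbf r=0$ for a constant vector $\mathbf d\neq0$. Conservation of waves makes $\mathbf d\cdot\mathbf k$ constant. Let $\Lambda=\mathbf d\cdot\mathbf F$. The elliptic function $\Lambda_z$ has $N$ zeros $z_i$, where $N=4$ if $d_3\ne0$, $N=3$ if $d_3=0\ne d_2$, and $N=2$ otherwise. We assume that these zeros are simple, allow them to be complex, and define

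$$R_i=\Lambda(z_i). \tag{4.1}$$

A lattice shift of $z_i$ changes $R_i$ only by a constant.

Since $\nabla\Lambda=\mathbf d\times(\nabla\times\mathbf F)$, the equation $W=0$ gives

$$\mathbf F_z\times\nabla\Lambda=-\Lambda_z\,\nabla\times\mathbf F .$$

At $z=z_i$ this is (3.4), so the $R_i$ are Riemann invariants.

When $N<4$, some mean fields decouple, by (A.3). If $N=3$, then $d_1\bar u+d_2\bar v$ is a function of $t$, and it only serves to determine $p$. If $N=2$, then $\bar u=\bar u(t)$ and $\bar v_y=-\sigma\bar u'(t)$, while (3.4) involves only $k,m,q$. Fix these mean fields and $\mathbf d\cdot\mathbf k$, and call the resulting $N$-dimensional manifold $\mathcal M$.

By (2.9) the vectors $\mathbf e(z_j)$ are tangent to $\mathcal M$. By (2.10), the derivative of $R_i$ along $\mathbf e(z_j)/k^2$ is $-\Lambda_{zz}(z_i)$ if $j=i$ and zero otherwise. So the $R_i$ are local coordinates on $\mathcal M$, and the first equation of (3.5) holds with $c_i=-1/\Lambda_{zz}(z_i)$. Also $Y_i\Lambda=0$, which forces $\Phi=0$ and gives the rest of (3.5).

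*Wherever the critical points of $\Lambda$ are simple, the reduction of the full KPWS to $\mathcal M$ is equivalent to the semi-Hamiltonian system (3.4) for the invariants (4.1).*

### 4.2. Explicit formulas

**The YT system.** Here $\Lambda=P$, $k$ is constant, and both critical points lie over $\lambda=\lambda_o$. We use $\rho(\tau/2+s)=-\pi\mathrm i+2K\,\mathrm Z(2Ks)$, where $\mathrm Z$ is Jacobi's zeta function. Up to constants, the invariants are

$$R_\pm=q\pm4\sqrt{3\sigma}\,k\,\big[K\,E(\phi_o,m)-E\,F(\phi_o,m)\big],\qquad \sin^2\phi_o=\frac{K-E}{mK},$$

where $F(\phi_o,m)$ and $E(\phi_o,m)$ are the incomplete elliptic integrals. This evaluates the quadrature left open in [4].

**The XT system.** Here $\Lambda=Q$ and $l$ is constant. The critical points satisfy $\eta=q(\lambda-\lambda_o)$, so $\lambda_i=\lambda(z_i)$ are the roots of the cubic

$$12\sigma f(\lambda)=q^2(\lambda-\lambda_o)^2 . \tag{4.2}$$

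The system is $\partial_tR_i+\tilde V_i\,\partial_xR_i=0$, with

$$R_i=\lambda_i+\alpha l\rho(z_i)+\frac{\sigma q^2}{12},\qquad \tilde V_i=V-\sigma q^2+\frac{4f'(\lambda_i)}{\lambda_i-\lambda_o}.$$

These formulas hold for all $l$ and reduce to Whitham's at $l=0$.

For $\sigma=1$ the roots of (4.2) are always real and simple. This is clear for $q=0$. For $q\ne0$, the left side minus the right side is negative at $r_1,r_2,r_3$ and positive at $\lambda_o$ and near $+\infty$.

**The XY system.** Here $\Lambda=\Omega$ and $\omega$ is constant. The four critical points and the diagonal system are given by

$$4f'(\lambda)+\frac\omega k(\lambda-\lambda_o)=2\sigma q\eta,\qquad \partial_yR_i=\Big(q+\frac{\eta(z_i)}{\lambda_o-\lambda_i}\Big)\partial_xR_i .$$

For $\omega=0$ this is the Whitham system for the Boussinesq equation [4]. The invariants are then algebraic. For $q\neq0$ they are

$$R_i=\frac{4f'(\lambda_i)}{3q}-2\sigma q\lambda_i-\frac{q^3}{18}-\sigma p,\qquad f'(\lambda_i)^2+3Vf(\lambda_i)=0 .$$

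## 5. The initial value problem for the full KPWS

The standard theory of strictly hyperbolic systems does not apply to (1.2). The system is overdetermined, the plane $t=0$ is characteristic, and characteristic speeds cross even for KPII [4]. However, the eigenvectors (2.8) stay independent at the crossings. We use them to construct a symbolic symmetrizer (see [14] for this technique), normalized so as to absorb the singular term caused by the characteristic initial plane. We take $\sigma=1$ until section 5.4.

### 5.1. Evolution form and statement of well-posedness

Let $U=(k,l,m,\bar u)$, and call $U$ *admissible* if $k>0$ and $0<m<1$. The pair $(U,\bar v)$ is a global system of coordinates for $\mathbf r$. Evolution equations for $k,l,\bar u$ are given in (A.3). The one for $m$ is $\sum_j(\partial_{r_j}m)\,\mathcal E_j=0$, which does not contain $p$. Thus (1.2) is equivalent to

$$U_t+A^x(U)U_x+A^y(U)U_y+(0,0,0,\bar v_y)^T=0,\qquad k_y=l_x,\qquad \bar v_x=\bar u_y, \tag{5.1}$$

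with smooth matrices $A^x$ and $A^y$. We will prove the following.

*Let $s\ge4$ be an integer and let $(U_*,\bar v_*)$ be an admissible constant state. Let the initial data be admissible, satisfy $k_y=l_x$ and $\bar v_x=\bar u_y$, and obey $U_0-U_*\in H^s(\mathbb R^2)$ and $\bar v_0-\bar v_*\in H^{s-1}(\mathbb R^2)$. Then on some interval $[0,t_o]$ the full KPWS for KPII has a unique solution with*

$$U-U_*\in L^\infty_tH^s\cap C_tH^{s'}\ \text{ for all }s'<s,\qquad \bar v-\bar v_*\in C_tH^{s-1}.$$

*For data bounded in $H^s$, with $(k,l,m)$ in a fixed compact admissible set, $t_o$ is uniform and the map $U_0\mapsto U$ is Lipschitz in $L^2$, hence continuous in $H^{s'}$.*

By Sobolev embedding, this solution satisfies (1.2) classically.

### 5.2. Hyperbolicity and the symmetrizer

Eliminating $\bar v$ replaces the last term of the evolution equation by $\mathcal L(U-U_*)$, where $\mathcal L=\mathrm{diag}(0,0,0,\partial_x^{-1}\partial_y^2)$ is a skew-adjoint Fourier multiplier. For a wave vector with polar angle $\vartheta$, the symbol is

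$$A(\vartheta)=A^x\cos\vartheta+A^y\sin\vartheta+L,\qquad L=\mathrm{diag}\big(0,0,0,\sin^2\vartheta/\cos\vartheta\big).$$

Let $\Pi(\vartheta)$ be the orthogonal projector onto the hyperplane $\sin\vartheta\,\delta k=\cos\vartheta\,\delta l$. The constraint $k_y=l_x$ says that the multiplier $\Pi$ fixes $U-U_*$.

The elliptic function $Q_z/P_z=q+\eta/\xi$ has degree three, and it takes each value $\tan\vartheta$ at three distinct real points $z_i$. For $\cos\vartheta\ne0$, this follows from (4.2) with $q$ replaced by $q-\tan\vartheta$. For $\cos\vartheta=0$, the points are $z=0$ and the two zeros of $\xi$. Hence the $z_i$ depend smoothly on $(U,\vartheta)$, up to permutation. By (2.9), the corresponding eigenvectors can be normalized as

$$\hat{\mathbf e}_i=\frac{\big(k\xi,\ k(\eta+q\xi),\ 2m(1-m)(r_3-r_1),\ -2\xi^2\big)^T}{1+\xi^2}\bigg|_{z=z_i}.$$

This expression is smooth at $z=0$, where it equals $(0,0,0,-2)^T$. It does not depend on $\bar u$.

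The three vectors form a basis of the range of $\Pi$. For $\cos\vartheta\ne0$ the values $\xi(z_i)$ are distinct, and the first, third and fourth components give a Vandermonde determinant. For $\cos\vartheta=0$ the vectors are $(0,0,0,-2)^T$ and $(0,\pm a,b,0)^T$ with $ab\ne0$.

We can therefore define

$$S_0=\Big(\sum_{i=1}^3\hat{\mathbf e}_i\hat{\mathbf e}_i^T+I-\Pi\Big)^{-1},\qquad S=S_0/(S_0)_{44}.$$

The matrix $S$ is positive definite and smooth in $(k,l,m,\vartheta)$. The $\hat{\mathbf e}_i$ and a unit vector in $\ker\Pi$ are orthonormal for $S_0$. For $\cos\vartheta\neq0$ they are eigenvectors of $\Pi A\Pi$ with real eigenvalues, so $S\Pi A\Pi$ is symmetric. At $\cos\vartheta=0$ the matrix $S$ is block diagonal. Consequently

$$S=\begin{pmatrix}S'&\mathbf s\cos\vartheta\\ \mathbf s^T\cos\vartheta&1\end{pmatrix}, \tag{5.2}$$

with a smooth vector $\mathbf s$. The factor $\cos\vartheta$ cancels the singularity of $L$. Hence

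$$\mathsf H:=S\,\Pi A\Pi-L\quad\text{is smooth and symmetric for all }\vartheta. \tag{5.3}$$

In Appendix A.2 we deduce the following energy estimate. Let $0\le\mu\le1$, and let $Z=\Pi Z\in L^\infty_tH^2\cap C_tL^2$ solve

$$Z_t+A^x(U)Z_x+A^y(U)Z_y+\mathcal LZ=\mu\Delta Z+G \tag{5.4}$$

in the Duhamel sense. Then, in $L^2$ norms,

$$\|Z(t)\|\le C_1e^{C_2t}\Big(\|Z(0)\|+\int_0^t\|G\|\,\mathrm dt'\Big). \tag{5.5}$$

The constant $C_1$ depends only on $\sup_t\|U-U_*\|_{H^3}$ and on a compact admissible set $\mathcal K$ containing the values of $(k,l,m)$. The constant $C_2$ depends in addition on $\sup|\partial_t(k,l,m)|$.

### 5.3. Existence and uniqueness

Add the viscous term $\mu\Delta U$, with $0<\mu\le1$, to the evolution equation. The semigroup $e^{t(\mu\Delta-\mathcal L)}$ maps $H^{s-1}$ to $H^s$ with norm $O(1+(\mu t)^{-1/2})$. The contraction principle thus gives a solution with $U-U_*\in C_tH^s$, lying in every Sobolev space for $t>0$. It persists as long as its $H^s$ norm is bounded and $(k,l,m)\in\mathcal K$, where we take $\mathcal K$ to be a compact admissible neighborhood of the closure of the initial range. The quantity $k_y-l_x$ solves the heat equation, so it stays zero.

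Suppose that $\|U-U_*\|_{H^s}\le M$ and $(k,l,m)\in\mathcal K$ up to time $t$. Since $s\ge4$, the equation and Duhamel's formula give

$$|\partial_t(k,l,m)|\le C(M),\qquad \|U-U_*\|_{H^3}\le\|U_0-U_*\|_{H^3}+tC(M).$$

For $t\le t_o(M)$, therefore, $(k,l,m)$ stays in the interior of $\mathcal K$, and $C_1$ can be taken independent of $M$.

Each spatial derivative of $U-U_*$ of order at most $s$ satisfies (5.4), with $\|G\|\le C(M)$ by the usual Moser commutator estimate. Hence

$$\|U(t)-U_*\|_{H^s}\le C_1'\,e^{C(M)t}\big(\|U_0-U_*\|_{H^s}+tC(M)\big),$$

with $C_1'$ independent of $M$. Choose $M=2C_1'\|U_0-U_*\|_{H^s}+1$ and decrease $t_o$ so that the right side is less than $M$. By continuity the bounds then hold on $[0,t_o]$, uniformly in $\mu$.

The difference $Z$ of two solutions with viscosities $\mu$ and $\mu'$ satisfies the inviscid form of (5.4), with $\|G\|\le C(\|Z\|+\mu+\mu')$. By (5.5) and Gronwall's inequality, the solutions converge in $C_tL^2$ as $\mu\to0$. By interpolation they converge in $C_tH^{s'}$ for $s'<s$, and the limit solves the inviscid equation. The same estimate with $\mu=\mu'=0$ gives uniqueness and Lipschitz dependence.

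It remains to recover $\bar v$. Let $\mathcal U(t)=\exp(-t\partial_x^{-1}\partial_y^2)$, which is unitary on every Sobolev space. With the flux $J$ of (A.3),

$$\bar u-\bar u_*=\mathcal U(t)(\bar u_0-\bar u_*)-\int_0^t\mathcal U(t-t')J_x\,\mathrm dt'.$$

We define

$$\bar v-\bar v_*=\mathcal U(t)(\bar v_0-\bar v_*)-\int_0^t\mathcal U(t-t')J_y\,\mathrm dt' .$$

This function lies in $C_tH^{s-1}$ and satisfies $\bar v_x=\bar u_y$, a relation that determines it uniquely in $L^2$. Thus all of (5.1) holds, and the proof is complete.

### 5.4. Absence of hyperbolic directions for KPI

For $\sigma=-1$ the evolution in $t$ is known to be unstable [1, 4]. No other choice of evolution variable removes the instability.

Indeed, in the frame $(\partial_x,D,T)$, any real covector lies on a real line $a\xi+b\zeta=0$. On the segment $\tau/2+[0,1]$ the functions $\xi$ and $\zeta$ are real. They have mean zero there, being constant multiples of derivatives of periodic functions. So $a\xi+b\zeta$ vanishes at some $\lambda\in(r_1,r_2)$, where $\eta$ is imaginary and nonzero.

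The mean of $f'(\lambda)$ on the segment also vanishes. Since $f'$ is strictly convex, Jensen's inequality gives $f'(\lambda_o)<0$, so $\xi$ and $\zeta$ have no common zero. The line therefore meets $\mathcal C$ at a non-real point.

*For KPI, the full KPWS is not hyperbolic with respect to any direction, at any state with $0<m<1$.*

## 6. Concluding remarks

The integrability found in [4] for three two-dimensional reductions is a property of the full KPWS. Those reductions are the members of the family (3.5) for which the points $z_i$ are the critical points of $P$, $Q$ or $\Omega$. The identity (2.6) also clarifies the role of the sixth equation, which was stressed in [4]: all six equations enter $W$ with independent coefficients, so none can be dropped from the compatibility condition.

Some questions remain open. The classification of section 3 excludes degenerate reductions, such as those with a characteristic covector at a singular point of $\mathcal C$. The well-posedness result is local in time and requires $0<m<1$, so it does not cover the harmonic and soliton edges of a dispersive shock wave. We have also not addressed how well solutions of the KPWS approximate those of (1.1).

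## Appendix

### A.1. Relations among the coefficients and conservation form

The formulas $\mathrm dK/\mathrm dm=[E-(1-m)K]/[2m(1-m)]$ and $\mathrm dE/\mathrm dm=(E-K)/(2m)$ give

$$\kappa_j=\frac{r_j-\lambda_o}{2f'(r_j)},\qquad \partial_{r_j}\bar u=2(r_j-\lambda_o)\kappa_j,\qquad \partial_{r_j}m=-\frac{m(1-m)(r_3-r_1)}{f'(r_j)} . \tag{A.1}$$

By partial fractions,

$$\sum_j\frac{\kappa_j}{\lambda-r_j}=\frac{\lambda-\lambda_o}{2f(\lambda)},\qquad \sum_j\frac1{f'(r_j)(\lambda-r_j)}=\frac1{f(\lambda)} . \tag{A.2}$$

Expanding at $\lambda=\infty$ yields

$$\sum\kappa_j=\sum\nu_j\kappa_j=\sum\partial_{r_j}m=0,\qquad \sum\partial_{r_j}\bar u=1,\qquad \sum\nu_j\,\partial_{r_j}\bar u=\bar u .$$

The function $J=V\bar u+V^2/4-4(r_1r_2+r_2r_3+r_3r_1)$ satisfies $\partial_{r_j}J=V_j\,\partial_{r_j}\bar u$. Also $\partial_{r_j}(kV)=kV_j\kappa_j$. Therefore

$$\begin{gathered}
k_y-l_x=k\mathcal E_5,\qquad \bar v_x-\bar u_y=\mathcal E_6,\\
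k_t+\omega_x=k\textstyle\sum_j\kappa_j\mathcal E_j-2\sigma qk\mathcal E_5,\\
l_t+\omega_y=q(k_t+\omega_x)+k\mathcal E_4+\sigma q^2k\mathcal E_5,\\
\bar u_t+J_x+\sigma\bar v_y=\textstyle\sum_j(\partial_{r_j}\bar u)\,\mathcal E_j+\sigma q\mathcal E_6 .
\end{gathered}\tag{A.3}$$

### A.2. The energy estimate

Let $\boldsymbol\beta$ be the Fourier variable in $\mathbb R^2$, let $\vartheta$ be its polar angle, and put $|\partial|=(-\Delta)^{1/2}$. For a smooth symbol $a(U,\vartheta)=\sum_na_n(U)e^{\mathrm in\vartheta}$, define $\mathrm{Op}(a)$ by the same series, with $e^{\mathrm in\vartheta}$ acting first as a Fourier multiplier. The constants $a_n(U_*)$ and the $H^3$ norms of $a_n(U)-a_n(U_*)$ decay faster than any power of $n$.

For $c\in H^3$ we have $|\boldsymbol\beta|\hat c\in L^1$. Moreover,

$$\big||\boldsymbol\beta|-|\boldsymbol\beta'|\big|\le|\boldsymbol\beta-\boldsymbol\beta'|,\qquad |e^{\mathrm in\vartheta}-e^{\mathrm in\vartheta'}|\,|\boldsymbol\beta'|\le2|n|\,|\boldsymbol\beta-\boldsymbol\beta'| .$$

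By Young's inequality, $[c,|\partial|]$ and $[c,e^{\mathrm in\vartheta}]\,|\partial|$ are bounded on $L^2$, with norms $O((1+|n|)\|c\|_{H^3})$. Summing the series shows that $\mathrm{Op}(a)$ and $[\mathrm{Op}(a),|\partial|]$ are bounded, and that

$$\mathrm{Op}(a)\mathrm{Op}(b)\simeq\mathrm{Op}(ab),\qquad \mathrm{Op}(a)^*\simeq\mathrm{Op}(a^*). \tag{A.4}$$

Here $\simeq$ denotes equality up to a bounded map from $H^{-1}$ to $L^2$.

Following (5.2), define the self-adjoint operator

$$\Sigma=\begin{pmatrix}\frac12[\mathrm{Op}(S')+\mathrm{Op}(S')^*]&\mathrm{Op}(\mathbf s\cos\vartheta)\\ \mathrm{Op}(\mathbf s\cos\vartheta)^*&1\end{pmatrix}+C_0(1-\Delta)^{-1}\simeq\mathrm{Op}(S).$$

Write $S=2c_0I+b^2$, with $c_0>0$ and $b$ smooth and symmetric. By (A.4),

$$\langle\Sigma Z,Z\rangle\ge2c_0\|Z\|^2-C\|Z\|\,\|Z\|_{H^{-1}}+C_0\|Z\|_{H^{-1}}^2\ge c_0\|Z\|^2$$

once $C_0$ is large enough. Thus $\langle\Sigma Z,Z\rangle$ is equivalent to $\|Z\|^2$, with constants depending only on $\mathcal K$ and the $H^3$ bound.

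The ordering chosen in the last column of $\Sigma$ gives the exact identity

$$\Sigma\mathcal L=\tilde{\mathcal L}+\mathrm i\,\mathrm{Op}(SL-L)\,|\partial|,\qquad \tilde{\mathcal L}=\big(1+C_0(1-\Delta)^{-1}\big)\mathcal L .$$

No commutator with the singular operator $\mathcal L$ is needed. Combining this with (5.3) and (A.4),

$$\Sigma\big[\Pi(A^x\partial_x+A^y\partial_y)\Pi+\mathcal L\big]=\tilde{\mathcal L}+\mathrm i\,\mathrm{Op}(\mathsf H)\,|\partial|+\text{a bounded operator}.$$

The first term on the right is skew-adjoint. The second is skew-adjoint up to a bounded operator, because $\mathsf H$ is real and symmetric.

The operator $\Sigma_t$ is bounded by a multiple of $\sup|\partial_t(k,l,m)|$, since $S$ does not depend on $\bar u$. The commutators of $\Sigma$ with $\partial_x$ and $\partial_y$ are bounded, so

$$\mathrm{Re}\langle\Sigma\Delta Z,Z\rangle\le-c_0\big\||\partial|Z\big\|^2+C\big\||\partial|Z\big\|\,\|Z\|\le C'\|Z\|^2 .$$

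Applying $\Pi$ to (5.4) and pairing with $\Sigma Z$, we obtain

$$\frac{\mathrm d}{\mathrm dt}\langle\Sigma Z,Z\rangle\le C\|Z\|^2+2\|\Sigma\|\,\|Z\|\,\|G\|,$$

and (5.5) follows from Gronwall's inequality.

This calculation does not require $\mathcal LZ\in L^2$. The fourth component $Z_4$ enters $\langle\Sigma Z,Z\rangle$ only through norms that $\mathcal U(t)$ preserves and through $\cos\vartheta\,Z_4$, whose time derivative lies in $L^2$.
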